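\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Bounded Multiplicity Ascending HNN Extensions and $\pi_1$-Semistability at $\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\maketitle

\begin{abstract}
Finitely presented ascending HNN extensions of finitely generated groups are long-standing candidates for a group that is not semistable at $\infty$. Mihalik ruled out those of bounded depth, a condition on all relations of the base group. We show that it is enough to control the self-intersections of the paths traced by the iterates of the generators. If these paths have bounded multiplicity, modulo relations of bounded depth, then the extension is semistable at $\infty$. This contains the bounded depth theorem. It also applies, with no assumption on depth, to every expanding monomorphism and to every monomorphism whose iterates trace simple paths. The problem for arbitrary ascending HNN extensions is not settled here. We also construct a repetitive, uniformly contractible 2-complex of bounded geometry that is not semistable at $\infty$. A random version shows that the analogue of the semistability conjecture for local limits of finite contractible complexes is false.
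\end{abstract}

\section{Introduction}\label{Intro}

Let $\mathcal A$ be a finite set, $F$ the free group on $\mathcal A$, and $\mathcal R$ a finite subset of $F$. Choose a word $\phi(a)$ for each $a\in\mathcal A$. The presentation
$$\mathcal P=\langle t,\mathcal A:\mathcal R,\ t^{-1}at=\phi(a)\hbox{ for all }a\in\mathcal A\rangle$$
defines an {\it ascending HNN extension} $G$. Its {\it base} is the subgroup $A$ generated by $\mathcal A$, which need not be finitely presented. We write $\phi$ also for the induced endomorphism of $F$, the induced monomorphism of $A$, and the substitution on words. Words are never freely reduced: $\phi^k(a)$ is the word obtained by substituting $k$ times.

Let $N_0$ be the normal closure of $\bigcup_{i\geq0}\phi^i(\mathcal R)$ in $F$, and set
$$N_B=\phi^{-B}(N_0),\qquad A_B=F/N_B .$$
The kernel of $F\to A$ is the increasing union of the $N_B$ (Theorem 4.1 of \cite{Depth}). One says $\mathcal P$ has {\it bounded depth} if $A_B=A$ for some $B$.

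Whether all finitely presented groups are semistable at $\infty$ is a central question about the topology of groups at infinity; \cite{Manual} surveys what is known. The groups $G$ above have been regarded as possible counterexamples since the 1980's. They are semistable at $\infty$ if $A$ is finitely presented \cite{M85}, if $A$ is 1-ended and semistable as a finitely generated group \cite{M86}, or if $\phi(A)$ has finite index in $A$ \cite{CM}. Finitely generated groups can fail to be semistable \cite{Lamp}, so one wants criteria that ask nothing of $A$ itself. The closest earlier result is of this kind.

\begin{theorem}\label{MD} {\bf (M. Mihalik \cite{Depth})}
If $\mathcal P$ has bounded depth, then $G$ is semistable at $\infty$.
\end{theorem}

We replace depth by a finer invariant. For a word $w$, let $V_B(w)\subset A_B$ be the set of images of the prefixes of $w$, including the empty word and $w$. Let $\mu_B(w)$ be the largest number of elements of $V_B(w)$ with a common image in $A$. In other words, we lift the path of $w$ from the Cayley graph of $A$ to that of $A_B$, and count the sheets it visits over a single vertex. We say $\mathcal P$ has {\it bounded multiplicity} if there are $B$ and $m$ such that
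$$\mu_B(\phi^k(a))\leq m\quad\hbox{for all }a\in\mathcal A\hbox{ and }k\geq 0 .$$

\begin{theorem}\label{main}
If $G$ has a finite ascending HNN presentation of bounded multiplicity, then $G$ is semistable at $\infty$. Consequently $H^2(G,\mathbb ZG)$ is free abelian.
\end{theorem}

The second assertion follows from the first by \cite{GM}. If $A_B=A$ then $\mu_B(w)=1$ for every word $w$, so Theorem \ref{MD} is a special case. The difference is that multiplicity sees only those relations that occur as subwords of the words $\phi^k(a)$. The depth of all other relations is irrelevant. In the next two corollaries depth does not appear at all.

\begin{corollary}\label{simple}
Suppose the paths labeled $\phi^k(a)$ in the Cayley graph of $A$ are simple, or more generally that there is a uniform bound on the number of times such a path passes through a vertex. Then $G$ is semistable at $\infty$.
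\end{corollary}

Call a monomorphism $\phi$ of $A$ {\it expanding} if there are $q\geq1$ and $c\geq0$ with $|\phi^q(g)|\geq 2|g|-c$ for all $g\in A$, where $|\cdot|$ is word length in $A$.

\begin{corollary}\label{expand}
A finitely presented ascending HNN extension of a finitely generated group along an expanding monomorphism is semistable at $\infty$.
\end{corollary}

These results fall short of the full problem. We do not know whether every finitely presented ascending HNN extension has a presentation of bounded multiplicity, or whether every such group is semistable at $\infty$. Theorem \ref{main} does show that unbounded depth is not enough for a counterexample. In every presentation of a counterexample, and for every $B$, the iterates of the generators must return to single vertices of $A$ in unboundedly many sheets of $A_B$.

Our second theorem limits the methods that could solve the general problem. A complex is {\it repetitive} if each finite subcomplex has an isomorphic copy within a bounded distance of every point. It is {\it uniformly contractible} if for each $r$ there is $r'$ such that every ball of radius $r$ is null-homotopic in the concentric ball of radius $r'$. The universal cover of a finite aspherical complex has both properties.

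\begin{theorem}\label{complex}
There is a 1-ended, contractible, uniformly contractible and repetitive square complex of bounded valence that is not semistable at $\infty$. Moreover, there is a sequence of finite contractible square complexes whose local limit, in the sense of \cite{BS}, almost surely has all of these properties.
\end{theorem}

In $\S$\ref{ss} we express semistability as a descending chain condition.

In $\S$\ref{strips} we use the upward homotopies of \cite{Depth} to assign a double coset to a path that misses a given compact set.

In $\S$\ref{comb} we show that expanding monomorphisms have bounded multiplicity, give examples of unbounded depth, and put presentations into a convenient form.

In $\S$\ref{Smain} we prove Theorem \ref{main}. The proof of Theorem \ref{MD} rests on the criterion of \cite{GGM} and on contracting all loops that lie far below a compact set. Such contractions need not be available here. We use K\"onig's lemma instead: if semistability fails, it yields a nested sequence of paths that meets a fixed finite set in infinitely many sheets. This sequence plays the part of a leaf of the lamination of a free group automorphism \cite{BFH}.

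In $\S$\ref{rep} we prove Theorem \ref{complex}.

\section{Semistability at $\infty$ as a chain condition}\label{ss}

Let $X$ be a connected, locally finite, 1-ended CW complex. It is {\it semistable at $\infty$} if all proper rays in $X$ are properly homotopic.

Fix a proper ray $r$. Let $C=C_0\subset C_1\subset\cdots$ be finite subcomplexes with union $X$, and discard an initial segment of $r$ so that $r$ misses $C$. Put $\Pi=\pi_1(X-C,r(0))$. Let $H_n\leq\Pi$ consist of the classes of the loops
$$r|_{[0,\tau]}\cdot\alpha\cdot(r|_{[0,\tau]})^{-1},$$
where $r([\tau,\infty))$ misses $C_n$ and $\alpha$ is a loop in $X-C_n$ based at $r(\tau)$. Then $H_0\geq H_1\geq\cdots$, and we write $H_\infty=\bigcap_nH_n$. The following is the standard Mittag-Leffler form of semistability; see Chapter 16 of \cite{Geo}, or Theorem 2.1 of \cite{Depth}.

\begin{theorem}\label{ML}
The complex $X$ is semistable at $\infty$ if and only if for every finite subcomplex $C$ there is an $n$ with $H_n=H_\infty$.
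\end{theorem}

A 1-ended finitely presented group is semistable at $\infty$ if the Cayley 2-complex of a finite presentation is. This does not depend on the presentation, and is unchanged on passing to a subgroup of finite index. Two-ended groups are semistable at each end. If $A$ is finite then $G$ is two-ended, so we assume from now on that $A$ is infinite.

\section{Strips and double cosets in an ascending HNN extension}\label{strips}

Let $X$ be the Cayley 2-complex of $\mathcal P$. The {\it level} of a vertex is its exponent sum in $t$. A cell lies in a given range of levels if all its vertices do. An edge path is {\it horizontal} if its label is a word in $\mathcal A$. A level is {\it below} (or {\it above}) a finite subcomplex if it is less (or greater) than the level of each vertex of that subcomplex.

The {\it push} $\Phi$ sends a vertex $x$ to $xt$. It sends the edge at $x$ labeled $a\in\mathcal A$ to the path at $xt$ labeled $\phi(a)$, and the edge at $x$ labeled $t$ to the edge at $xt$ labeled $t$. The 2-cells of the relations $t^{-1}at=\phi(a)$ give a homotopy from any edge path $\gamma$ to $\Phi(\gamma)$, in which each vertex moves along a $t$-edge.

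The {\it ray} of a vertex $x$ is the path $x,xt,xt^2,\ldots$. The {\it strip} of an edge $e$ is the subcomplex swept out by the homotopies from $e$ to $\Phi(e)$, from $\Phi(e)$ to $\Phi^2(e)$, and so on. Given a finite subcomplex $D$, we call a vertex or edge {\it $D$-free} if its ray or strip misses $D$. The endpoints of a $D$-free edge are $D$-free, and pushing preserves $D$-freeness.

Parts 1) and 2) of the next lemma are essentially Lemma 3.2 and Remark 1 of \cite{Depth}.

\begin{lemma}\label{basic}
Let $D$ be a finite subcomplex of $X$ and $\ell$ an integer.

1) All but finitely many vertices and edges in levels $\geq\ell$ are $D$-free.

2) A horizontal loop in level $\ell$ with label in $N_B$ is null-homotopic in levels $\leq\ell+B$.

3) The subcomplex $X_{\geq\ell}$ of cells in levels $\geq\ell$ is connected, and $X$ is 1-ended.
\end{lemma}

\begin{proof}
1) A bounded number of pushes takes any vertex or edge in levels $\geq\ell$ above $D$. So if its ray or strip meets $D$, it lies within a bounded distance of $D$.

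2) After $B$ pushes the label is freely equal to a product of conjugates of words $\phi^i(w)^{\pm1}$ with $w\in\mathcal R$. A loop labeled $\phi^i(w)$ is the $i$th push of a loop labeled $w$, and the latter bounds a 2-cell.

3) Move two given vertices up their rays to vertices $x,y$ of equal level. Then $x^{-1}y\in t^nAt^{-n}$ for some $n\geq0$, so a horizontal path joins $xt^n$ to $yt^n$. Thus $X_{\geq\ell}$ is connected. Taking $\ell$ above $D$, we see that all $D$-free vertices lie in one component of $X-D$. Since $A$ is infinite, 1) shows that every vertex below $D$ is joined horizontally to a $D$-free vertex. By 1) again, only finitely many vertices remain.
\end{proof}

Fix $C=C_0\subset C_1\subset\cdots$ as in $\S$\ref{ss}. Let $r$ be the ray of a vertex $\ast$ whose level $\ell^+$ is above $C$. Put $X^+=X_{\geq\ell^+}$, and let $H^+$ be the image of $\pi_1(X^+,\ast)$ in $\Pi$. An edge loop in $X^+$ can be pushed along $r$, inside $X^+$, until it is above $C_n$. Therefore
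$$H^+\leq H_\infty .$$

Let $\gamma$ be an edge path in $X-C$ with $C$-free endpoints. Extend both ends of $\gamma$ up their rays into $X^+$, and join the new ends to $\ast$ in $X^+$. The classes of all loops obtained this way form one double coset
$$\val(\gamma)\in H^+\backslash\Pi/H^+ ,$$
which we call the {\it value} of $\gamma$. We regard it as a subset of $\Pi$.

\begin{lemma}\label{values}
Let $\gamma$ and $\delta$ be edge paths in $X-C$ with $C$-free endpoints.

1) If $\gamma\delta$ is defined, then $\val(\gamma\delta)\subset\val(\gamma)\val(\delta)$.

2) A path of $C$-free edges has value $H^+$. Attaching such a path to either end of $\gamma$ does not change the value of $\gamma$.

3) If $\gamma$ is horizontal and $\Phi(\gamma)$ is below $C$, then $\val(\Phi(\gamma))=\val(\gamma)$.

4) Suppose $\gamma$ and $\delta$ are horizontal, start at the same vertex in level $\ell$, and have labels that are equal in $A_B$. If $\ell+B$ is below $C$, then $\val(\gamma)=\val(\delta)$.

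5) If $\gamma$ misses $C_n$ and has $C_n$-free endpoints, then $\val(\gamma)\subset H_n$.
\end{lemma}

\begin{proof}
For 1), insert a trip from the common endpoint up its ray to $X^+$, on to $\ast$, and back. For 2), the strips carry the path into $X^+$ without meeting $C$. The second assertion of 2) then follows from 1). Part 3) holds because the homotopy from $\gamma$ to $\Phi(\gamma)$ misses $C$ and moves endpoints along their rays. Part 4) follows from Lemma \ref{basic}. For 5), extend the ends of $\gamma$ to a level $\ell\geq\ell^+$ above $C_n$, and join them to $r$ in $X_{\geq\ell}$. This gives an element of $\val(\gamma)\cap H_n$, and $H^+\leq H_n$.
\end{proof}

\section{Multiplicity combinatorics}\label{comb}

For all words $v$ and $w$ we have
$$\mu_B(w^{-1})=\mu_B(w),\qquad \mu_B(vw)\leq\mu_B(v)+\mu_B(w).$$
If the path of $w$ in the Cayley graph of $A$ passes through each vertex at most $m$ times, then $\mu_0(w)\leq m$. So Corollary \ref{simple} follows from Theorem \ref{main}. Also, $\mu_B(w)=1$ exactly when every subword of $w$ that is trivial in $A$ lies in $N_B$.

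The next proposition reduces Corollary \ref{expand} to Theorem \ref{main}. The argument is modeled on the construction of the nucleus of a contracting self-similar group \cite{Nek}.

\begin{proposition}\label{expmult}
If $\phi:A\to A$ is expanding, then there is a $B$ such that $\mu_B(\phi^k(a))=1$ for all $a\in\mathcal A$ and $k\geq0$.
\end{proposition}

\begin{proof}
Say $|\phi^q(g)|\geq2|g|-c$. Let $L$ bound the lengths of the words $\phi^i(a)$ for $0\leq i\leq q$, and put $\rho=2L+c$. Choose $B$ so that $N_B$ contains the finitely many words of length at most $(L+1)\rho+2L$ that are trivial in $A$. We prove the following by induction on $k$. The case of empty $v$ is the proposition.

\medskip
\noindent{\it If $u$ is a subword of $\phi^k(a)$, and $v$ is a word of length at most $\rho$ that equals $u$ in $A$, then $uv^{-1}\in N_B$.}
\medskip

For $k<q$ this holds by the choice of $B$. For $k\geq q$ write $u=p\,\phi^q(u')\,p'$, where $u'$ is a possibly empty subword of $\phi^{k-q}(a)$, and $p,p'$ have length at most $L$. In $A$,
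$$2|u'|-c\leq|\phi^q(u')|\leq\rho+2L ,$$
so $|u'|\leq\rho$. Let $v'$ be a shortest word equal to $u'$ in $A$. By induction $u'$ and $v'$ agree modulo $N_B$. Since $\phi(N_B)\subset N_B$, the word $uv^{-1}$ agrees modulo $N_B$ with $p\,\phi^q(v')\,p'v^{-1}$. This word is trivial in $A$ and has length at most $(L+1)\rho+2L$, so it lies in $N_B$.
\end{proof}

\begin{example}
Suppose each $\phi(a)$ is a positive word, the matrix of $\phi$ on the abelianization of $F$ is non-singular, and $\mathcal R$ is any finite subset of $[F,F]$. Then every $N_B$ lies in $[F,F]$, so no non-empty positive word is trivial in $A$. The paths $\phi^k(a)$ are simple, and Corollary \ref{simple} applies. Nothing else about the base group needs to be known.
\end{example}

\begin{example}
Bounded multiplicity is strictly weaker than bounded depth. Let $\mathcal A=\{a,b,x_1,\ldots,x_n\}$, with $\phi(a)=a^2$ and $\phi(b)=b$. Let the $\phi(x_i)$ be positive words in $x_1,\ldots,x_n$ whose matrix $M$ of exponent sums is non-singular. Consider the natural map
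$$\theta:F\to\langle a,b:b^{-1}a^2b=a^3\rangle\times\mathbb Z^n .$$
Let $\mathcal R$ be any finite subset of $\ker\theta$ that contains $b^{-1}a^2ba^{-3}$.

Map the first factor onto the group $E$ of affine maps generated by $a(z)=z+1$ and $b(z)=2z/3$. On $E$ the substitution induces conjugation by a dilation, so $\phi$ induces a monomorphism of $E\times\mathbb Z^n$. Hence $A$ maps onto $E\times\mathbb Z^n$, and the iterates of all generators trace simple paths.

The depth is unbounded by the computation in Example 3 of \cite{Depth}, which is the case $n=0$. Indeed, let $w_i=[b^{-i}ab^i,a]$. Then $\phi^i(w_i)$ is a consequence of $b^{-1}a^2b=a^3$. On the other hand, $\theta(\phi^{i-1}(w_i))=[b^{-1}a^{3^{i-1}}b,a^{2^{i-1}}]$ is non-trivial by Britton's lemma, and $N_0\subset\ker\theta$. So $w_i\in N_i-N_{i-1}$ for all $i\geq1$. When $|\det M|>1$ we have $\phi(A)\neq A$, so the base is not normal in $G$.
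\end{example}

Call $a\in\mathcal A$ {\it fixed} if $\phi(a)$ is the one-letter word $a$, and {\it wandering} if the elements $\phi^k(a)\in A$, $k\geq0$, are pairwise distinct. We use the same terms for the edges labeled $a^{\pm1}$.

\begin{lemma}\label{normal}
If $\mathcal P$ has bounded multiplicity, then a finite index subgroup of $G$ has a finite ascending HNN presentation of bounded multiplicity, with base $A$, in which every generator of the base is fixed or wandering.
\end{lemma}

\begin{proof}
As $\phi$ is injective on $A$, there is a $q\geq1$ such that $\phi^q(a)=a$ in $A$ for each non-wandering $a$. Let $\psi(a)$ be the word $a$ for these generators, and the word $\phi^q(a)$ for the others. Let $\mathcal R'$ consist of $\bigcup_{0\leq i<q}\phi^i(\mathcal R)$ and the words $\phi^q(a)a^{-1}$ for non-wandering $a$. Define $N'_B$, $V'_B$ and $\mu'_B$ using $\mathcal R'$ and $\psi$.

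The maps $\psi$ and $\phi^q$ agree modulo $N'_0$, so they induce the same endomorphism of $F/N'_0$. It follows that $N_0\subset N'_0$ and $N_B\subset N'_B$. Since $\psi$ induces the monomorphism $\phi^q$ of $A$, each $N'_B$ lies in the kernel of $F\to A$. So the new presentation has base $A$, and it presents the index $q$ subgroup $\langle A,t^q\rangle$ of $G$.

We claim that $V'_B(\psi^k(a))\subset V'_B(\phi^{qk}(a))$. For non-wandering $a$ the left side is $\{1,a\}$, and the claim is clear. For wandering $a$ use induction on $k$. The words $\psi^{k+1}(a)$ and $\phi^{q(k+1)}(a)$ are obtained from the same word $\phi^q(a)$ by replacing each letter $x$ by $\psi^k(x)$ or by $\phi^{qk}(x)$, and corresponding blocks are equal modulo $N'_B$. This proves the claim. Hence $\mu'_B(\psi^k(a))\leq\mu_B(\phi^{qk}(a))$.
\end{proof}

\begin{lemma}\label{fixed}
1) A word in fixed generators that is trivial in $A$ lies in $N_0$. In particular $\mu_B(w)=1$ for every word $w$ in fixed generators.

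2) Let $D$ be a finite subcomplex of $X$. In all sufficiently low levels, every wandering edge has at least one $D$-free endpoint.
\end{lemma}

\begin{proof}
1) Such a word $w$ lies in some $N_k$, and then $w=\phi^k(w)\in N_0$.

2) Let $Z$ be the finite set of vertices in level $0$ that are not $D$-free. Suppose $x$ and $xa$ lie in level $-k\leq0$ and neither is $D$-free. We may translate so that level $0$ is below $D$. Then $xt^k$ and $xat^k$ both belong to $Z$, so $\phi^k(a)\in Z^{-1}Z$. If $a$ is wandering, this holds for only finitely many $k$.
\end{proof}

\section{Bounded multiplicity HNN extensions are semistable at $\infty$}\label{Smain}

By Lemma \ref{normal} we may assume that each generator in $\mathcal A$ is fixed or wandering. Fix $B$ and $m$ with $\mu_B(\phi^k(a))\leq m$ for all $a$ and $k$. We keep the notation of $\S$\ref{strips}.

Choose levels $\ell_0>\ell_1>\cdots$ such that $\ell_j+B$ is below $C_j$, and every wandering edge in level $\ell_j$ has a $C_j$-free endpoint. A {\it $j$-piece} is a horizontal path of positive length in level $\ell_j$ whose endpoints are $C_j$-free, and whose interior vertices are pairwise distinct and not $C_j$-free. Every edge of a piece, other than the first and the last, is fixed. By Lemma \ref{values},
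\begin{equation}\label{inH}
\val(\pi)\subset H_j\quad\hbox{for every $j$-piece }\pi .
\end{equation}

Let $\gamma$ be any horizontal path in level $\ell_j$ with $C_j$-free endpoints. Cut $\gamma$ at each of its $C_j$-free vertices. In each resulting segment, erase closed subpaths between interior vertices until those vertices are distinct. We obtain $j$-pieces $\pi_1,\ldots,\pi_s$, which we call the {\it parts} of $\gamma$. The erased loops consist of fixed edges, so their labels lie in $N_0$. Lemma \ref{values} now gives
\begin{equation}\label{parts}
\val(\gamma)\subset\val(\pi_1)\cdots\val(\pi_s),
\end{equation}
where an empty product means $H^+$.

Call a piece {\it bad} if its value is not contained in $H_\infty$.

\begin{lemma}\label{generate}
If for some $j$ there is no bad $j$-piece, then $H_n=H_\infty$ for all large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} there is a finite subcomplex $Z$ that contains $C_j$ and all vertices and edges in levels $\geq\ell_j$ that are not $C_j$-free. Take $n$ so large that $C_n$ contains each closed cell meeting $Z$. Then every element of $H_n$ lies in $\val(\alpha)$ for some edge loop $\alpha$ that is based on $r$ and misses $Z$.

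An edge of $\alpha$ with a vertex in a level greater than $\ell_j$ is $C_j$-free, so it has value $H^+$. The rest of $\alpha$ consists of maximal subpaths in levels $\leq\ell_j$. The endpoints of such a subpath lie in level $\ell_j$ and are $C_j$-free. Pushing each of its edges up to level $\ell_j$ gives a homotopy, relative to the endpoints and missing $C$, to a horizontal path. By (\ref{parts}) its value lies in $H_\infty$. Therefore $\val(\alpha)\subset H_\infty$.
\end{proof}

\begin{lemma}\label{chain}
If there is a bad $j$-piece for every $j$, then there are bad $j$-pieces $\pi_j$, $j\geq0$, such that each $\pi_j$ is a part of $\Phi^{\ell_j-\ell_{j+1}}(\pi_{j+1})$.
\end{lemma}

\begin{proof}
Level $\ell_j$ has only finitely many vertices that are not $C_j$-free, so $j$-pieces have bounded length. A bad $j$-piece contains an edge that is not $C$-free, since otherwise its value would be $H^+$. There are finitely many such edges in level $\ell_j$. So for each $j$ there are only finitely many bad $j$-pieces.

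The push of a bad $(j+1)$-piece to level $\ell_j$ has $C_j$-free endpoints and the same value. By (\ref{parts}), one of its parts is bad. K\"onig's lemma now gives the sequence.
\end{proof}

Bounded multiplicity has not yet been used, except in normalizing the presentation. It enters in the next lemma.

\begin{lemma}\label{finite}
The pieces $\pi_j$ of Lemma \ref{chain} have only finitely many distinct values.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be the push of $\pi_j$ to level $\ell_0$, so $\val(\gamma_j)=\val(\pi_j)$. With $k=\ell_0-\ell_j$, the label of $\gamma_j$ has the form
$$\phi^k(x)\qquad\hbox{or}\qquad\phi^k(x)\,w\,\phi^k(y),$$
where $x,y\in\mathcal A^{\pm1}$ and $w$ is a word in fixed generators. By Lemma \ref{fixed}, $\mu_B$ of this label is at most $2m+1$.

The path $\gamma_j$ is obtained from a subpath of $\gamma_{j+1}$ by erasing loops of fixed edges. In particular all $\gamma_j$ lie in one copy $\Lambda$ of the Cayley graph of $A$. Let $\widehat\Lambda\to\Lambda$ be the covering by the Cayley graph of $A_B$. Loops of fixed edges lift to loops in $\widehat\Lambda$. We can therefore choose lifts $\widehat\gamma_j$, one after another, so that every vertex of $\widehat\gamma_j$ is a vertex of $\widehat\gamma_{j+1}$. Let $V$ be the union of these vertex sets. It is an increasing union of sets with at most $2m+1$ points in each fiber. So $V$ also has at most $2m+1$ points in each fiber.

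Let $W$ be the finite set of endpoints of edges of $\Lambda$ that are not $C$-free. The set $V_W$ of points of $V$ over $W$ is then finite.

Since $\pi_j$ is bad, some edge of $\gamma_j$ is not $C$-free. Let $\delta_j$ be the subpath of $\gamma_j$ from the start of the first such edge to the end of the last. Each endpoint of $\delta_j$ is $C$-free, because it is an endpoint of $\gamma_j$ or of a $C$-free edge. By part 2) of Lemma \ref{values}, $\val(\delta_j)=\val(\gamma_j)$.

The corresponding subpath of $\widehat\gamma_j$ begins and ends in $V_W$. Its ordered pair of endpoints determines the initial vertex of $\delta_j$ and the image in $A_B$ of the label of $\delta_j$. By part 4) of Lemma \ref{values}, it determines $\val(\delta_j)$. So there are at most $|V_W|^2$ values.
\end{proof}

\begin{proof} {\bf (of Theorem \ref{main})}
Let $C$ be a finite subcomplex of $X$. Suppose there is a bad $j$-piece for every $j$, and take the sequence $\pi_j$ of Lemma \ref{chain}. By Lemma \ref{finite}, a single double coset is the value of $\pi_j$ for infinitely many $j$. By (\ref{inH}) it lies in $H_j$ for infinitely many $j$, and hence in $H_\infty$. This is impossible, since the $\pi_j$ are bad.

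So for some $j$ there is no bad $j$-piece. Lemma \ref{generate} gives $H_n=H_\infty$ for large $n$, and Theorem \ref{ML} shows that $X$ is semistable at $\infty$.
\end{proof}

\section{A repetitive complex that is not semistable at $\infty$}\label{rep}

The complexes of Theorem \ref{complex} come from a subdivision rule. The rule is a contractible variant of the one that defines the classical Pontryagin surface, and semistability fails for the same reason as in the dyadic solenoid.

Start with a $4\times4$ grid of squares and remove the interior of the central $2\times2$ block. To the resulting 8-cycle attach the mapping cylinder of its double covering of a 4-cycle, divided into 8 squares. Fill the 4-cycle with a square $\sigma$. Call the result $P$, and write $\partial P$ for the outer boundary of the grid. The complex $P$ has 21 squares. It deformation retracts to $\sigma$, so it is contractible.

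Identify each square of $P$ with $[0,1]^2$ once and for all. To {\it subdivide} a complex made of such squares, cut each edge into four and replace each square by $P$. Let $P_k$ be the $k$-fold subdivision of a single square $P_0$. Then $P_{k+1}$ is also obtained from $P$ by replacing each square by $P_k$. Subdivision preserves the valence of old vertices and the number of squares along old edges. It follows that in $P_k$ each edge lies in at most 3 squares and each vertex has valence at most 5.

Define $f:P\to[0,1]^2$ to be scaling by $1/4$ on the grid part, to send the vertices of $\sigma$ to the center, and to be bilinear on each square. This map is $\frac12$-Lipschitz for the sup norm on squares. It induces a map $f$ from the subdivision of a complex $Z$ to $Z$. The preimage of each closed cell is contractible, so $f$ is a homotopy equivalence over each subcomplex of $Z$. In particular every $P_k$ is contractible.

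Let $\tau=(\tau_0,\tau_1,\ldots)$ be a sequence of squares of $P$ in which $\sigma$ occurs infinitely often. Embed $P_k$ in $P_{k+1}$ as the copy that replaces $\tau_k$, and put $Y_\tau=\bigcup_kP_k$.

\begin{lemma}\label{geometry}
The complex $Y_\tau$ has bounded valence and is contractible, 1-ended, repetitive and uniformly contractible.
\end{lemma}

\begin{proof}
Write $P_k^\circ=P_k-\partial P_k$. Since $\sigma$ misses $\partial P$ and occurs infinitely often, the open sets $P_k^\circ$ exhaust $Y_\tau$. Bounded valence and contractibility are inherited from the $P_k$. Each set $Y_\tau-P_k^\circ$ is connected, because a path crossing $P_k$ can be rerouted along the circle $\partial P_k$. So $Y_\tau$ is 1-ended.

For each $k$, the complex $Y_\tau$ is the $k$-fold subdivision of $Z=Y_{(\tau_k,\tau_{k+1},\ldots)}$. It is therefore covered by copies of $P_k$. Every finite subcomplex lies in some $P_k$, so $Y_\tau$ is repetitive.

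Use the path metrics given by the sup norm on squares. Each point of $Z$ is within $1/2$ of a vertex, and the open ball of radius 1 about a vertex is its open star, which is contractible. So $f^k$ maps any ball in $Y_\tau$ of radius less than $2^{k-1}$ into the open star of a vertex $v$. Since $f^k$ is a homotopy equivalence over the closed star of $v$, the ball is null-homotopic in the preimage of that closed star. This preimage has diameter at most twice that of $P_k$. So $Y_\tau$ is uniformly contractible.
\end{proof}

\begin{lemma}\label{notss}
The complex $Y_\tau$ is not semistable at $\infty$.
\end{lemma}

\begin{proof}
As $P_k$ is a contractible 2-complex, the relative 2-cycles of $(P_k,\partial P_k)$ are the multiples of a single integral chain $z_k$, whose boundary is the circle $\partial P_k$. The chain $z_1$ has coefficient $\pm2$ on $\sigma$ and $\pm1$ on the other squares. One obtains $z_{k+1}$ from $z_1$ by replacing each square by $z_k$. So the coefficient of $P_0$ in $z_k$ is $\pm2^{n_k}$, where $n_k$ is the number of $i<k$ with $\tau_i=\sigma$.

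Each edge loop in $Y_\tau$ bounds a unique 2-chain. The coefficient of $P_0$ in that chain defines a homomorphism
$$\lambda:\pi_1(Y_\tau-P_0^\circ)\to\mathbb Z .$$
If a loop misses $P_k^\circ$, then the part of its chain in $P_k$ is a relative cycle, and hence a multiple of $z_k$. The loop $\partial P_k$ bounds $z_k$ itself. So $\lambda$ maps the image of $\pi_1(Y_\tau-P_k^\circ)$ onto $2^{n_k}\mathbb Z$. Since $n_k\to\infty$, these images do not stabilize. The sets $Y_\tau-P_k^\circ$ are cofinal among neighborhoods of infinity, so the condition of Theorem \ref{ML} fails.
\end{proof}

\begin{proof} {\bf (of Theorem \ref{complex})}
The first assertion follows from Lemmas \ref{geometry} and \ref{notss}. For the second, choose the $\tau_k$ independently and uniformly among the 21 squares of $P$. Then $P_0$ is a uniformly random square of $P_k$ for every $k$. Almost surely $\sigma$ occurs infinitely often, so each ball about $P_0$ in $Y_\tau$ lies in $P_k$ for large $k$. Thus $(Y_\tau,P_0)$ is the local limit of the complexes $P_k$ rooted at a random square, and the two lemmas apply to it almost surely.
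\end{proof}

\end{document}
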